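\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{Masked Leakage and Applications to Optimal Sequential Prediction with VC Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce \emph{masked leakage}, the maximal leakage from a classifier to its labels on a sample once a random half of those labels has been disclosed. Using it as a potential function, we construct a deterministic sequential predictor for every class of VC dimension $d$. The predictor knows nothing about the distribution of the features. If $T$ features are i.i.d., or merely exchangeable, then with probability at least $1-\delta$ its cumulative log-loss is at most $10d\log(e+eT/d)+2\log(1/\delta)$, simultaneously for all labelings in the class. This is optimal up to a constant factor, and it improves on the previous bound $O(d\log^2T)$. It follows that every VC class has a stochastic global sequential cover of size polynomial in $T$, which answers a question of Wu, Heidari, Grama and Szpankowski. It also closes the gap left by Bhatt and Kim for prediction with side information, even when the labels are adversarial. We extend the bound, with the optimal dependence on $K$, to features drawn from $K$ unknown sources in an unknown fixed order. For real-valued classes of pseudo-dimension $d$ we obtain regret $O(d\log(T/d))$ under square loss with adversarial labels, and under log-loss with exchangeable data. Finally, we show that for large label alphabets the second logarithm cannot be removed.
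\end{abstract}

\section{Introduction and Overview}
Assigning probabilities to a sequence, one symbol at a time, is a basic problem in data compression, gambling and statistical learning \cite{MF98,CBL}. Performance is measured by the cumulative log-loss, which is also a code length. For a fixed family of sources, the smallest worst-case regret is the logarithm of the Shtarkov sum \cite{Sht87}.

In many applications, each symbol $y_t$ is preceded by a \emph{feature} $x_t$, and the benchmark is a class $\cH$ of functions of that feature. Suppose that $\cH$ is binary with VC dimension $d$ and that the labels come from some $h\in\cH$. If all $T$ features are known in advance, there are at most $(eT/d)^d$ possible label sequences, so $d\log(eT/d)$ nats suffice. If instead an adversary presents the features one by one, even thresholds on the line force a loss linear in $T$ \cite{Lit88}. Between these extremes lies the usual statistical assumption that the features arrive one by one, independently, from an \emph{unknown} distribution.

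Several results are known in this setting. Haussler, Littlestone and Warmuth showed that the expected number of mistakes can be kept to $O(d\log(T/d))$ \cite{HLW94}. Lazaric and Munos treated adversarial labels under the classification loss \cite{LM09}. For log-loss, a bound of order $d\log T$ holds on average over a known prior on $\cH$ that is independent of the features \cite{HKS94}. It also holds when the feature distribution, or a measure dominating it, is known \cite{BK21,BHS23}. Without such knowledge, Bhatt and Kim obtained redundancy $O(d\log^2T)$ for labels that are a noisy version of some $h\in\cH$ \cite{BK21}. Wu, Heidari, Grama and Szpankowski extended this order to adversarial labels by constructing a \emph{stochastic global sequential cover} of size $e^{O(d\log^2T)}$ \cite{WHGS23}. They reduced the size to $e^{O(\log T)}$ when the star number, or more generally the Star--Littlestone dimension, is finite. They left open whether a single logarithm suffices for every VC class. To our knowledge, $O(d\log^2T)$ has remained the best general bound.

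Each of the known methods pays two logarithms. One can rebuild a cover of $\cH$ whenever the sample size doubles, but this costs $O(d\log T)$ in each of $\log T$ epochs. Alternatively, one can encode the times at which a good classifier errs, as in \cite{BPS09}, but this costs $\log T$ for each of $O(d\log T)$ mistakes. Nor can the problem be solved one round at a time, since the worst-case expected log-loss in round $t$ can be of order $(\log t)/t$ (Example~\ref{ex:star}).

Our approach can be described in terms of information leakage. Maximal leakage \cite{IWK20} is the logarithm of a Shtarkov sum. Liao, Kosut, Sankar and Calmon placed it in a tunable family based on $\alpha$-loss, which interpolates between log-loss and the probability of error \cite{LKSC19}. They showed that under a hard distortion constraint, the optimal mechanism for every $\alpha>1$ conditions a target distribution on the ball of feasible outputs. Our predictor resembles this rule, and we use the leakage that remains inside the ball as a potential function.

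Conditioning alone is uninformative. If every past label is imposed as a constraint, at most two labelings are feasible, and nothing indicates which is more likely. We therefore \emph{mask} a random half of the past labels. The disclosed half defines the ball, and the masked half serves as a probe of its size. A poor prediction then reduces the leakage in proportion to the log-loss, while a new feature raises it by only $O(d/t)$ on average.

The analysis uses the edge-density bound of \cite{HLW94} and a reverse-time martingale of the kind used for leave-one-out errors in \cite{WHGS23,ACSZ23}. Predicting by ratios of Shtarkov sums is also a known idea \cite{RR08}. What is new is the masked potential, which lets the log-loss be amortized across all time scales. A related effort to remove logarithms from information bounds in batch learning \cite{SZ20,HW26} concerns a different quantity, and we do not use it.

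\subsection{Contributions and Organization}
Our results are as follows.
\begin{itemize}
\item We define masked leakage and its predictor. We show that the cumulative log-loss is at most twice the total growth of the leakage, and that this growth satisfies a leave-one-out bound linear in $d$ (Sec.~\ref{sec:masked}).
\item We prove that the predictor has log-loss $O(d\log(T/d)+\log(1/\delta))$ on all labelings at once. From it we construct sequential covers of polynomial size, which settles the question of \cite{WHGS23}. We also give matching converses (Sec.~\ref{sec:main}).
\item We derive regret bounds of order $d\log(T/d)$ for the model of \cite{BK21}, for mixable losses, and for classes of finite pseudo-dimension (Sec.~\ref{sec:regret}).
\item We illustrate these bounds for halfspaces and logistic models, and show that the main theorem has no analogue for large alphabets (Sec.~\ref{sec:examples}).
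\end{itemize}

\section{Preliminaries}
Logarithms are natural, $[T]=\{1,\dots,T\}$, and $x^t=(x_1,\dots,x_t)$. Throughout, $\cH\subseteq\{0,1\}^{\cX}$ has VC dimension $d\ge1$. For features $x_I=(x_i)_{i\in I}$, which may repeat, we write
\[
\cH(x_I)=\{(h(x_i))_{i\in I}:h\in\cH\}
\]
for the set of \emph{patterns}. Labels $y_I$ are \emph{realizable} if $y_I\in\cH(x_I)$. We make the usual assumption that the functions being integrated are measurable.

We start with the loss and leakage measures.

\begin{definition}[\cite{LKSC19}]
For $\alpha\in(1,\infty)$, the $\alpha$-loss of assigning probability $p$ to the correct outcome is
\[
\ell_\alpha(p)=\tfrac{\alpha}{\alpha-1}\big(1-p^{1-1/\alpha}\big).
\]
Its limits are $\ell_1(p)=\log(1/p)$ and $\ell_\infty(p)=1-p$. The maximal leakage of a channel $P_{Y|X}$ is $\log\sum_y\max_xP_{Y|X}(y|x)$.
\end{definition}

We have $\ell_\infty\le\ell_\alpha\le\ell_1$. For a deterministic channel, maximal leakage is the logarithm of the size of the range, and it coincides with maximal $\alpha$-leakage for every $\alpha>1$. More generally, suppose that input $x$ must be mapped into a ball $B(x)$. By \cite[Cor.~1]{LKSC19}, the least maximal $\alpha$-leakage for $\alpha>1$ is $-\log\sup_Q\min_xQ(B(x))$, and it is attained by conditioning an optimal $Q$ on $B(x)$. We are interested in a version of this problem in which $Q$ must be chosen causally.

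\begin{definition}
A \emph{predictor} $q$ is a sequence of distributions $q_t(\cdot|x^t,y^{t-1})$ on $\{0,1\}$. We set $q(y^T|x^T)=\prod_{t\le T}q_t(y_t|x^t,y^{t-1})$. Its \emph{worst-case log-loss} on $x^T$ is
\begin{equation}
L_q(x^T)=\max_{y^T\in\cH(x^T)}\log\frac1{q(y^T|x^T)}.
\end{equation}
\end{definition}

Every predictor has $L_q(x^T)\ge\log|\cH(x^T)|$. The right side is the maximal leakage from $h$ to its pattern, and it is achievable if $x^T$ is known in advance.

\begin{definition}
A random sequence $X^T$ is \emph{$K$-exchangeable} if there is a deterministic partition of $[T]$ into at most $K$ blocks such that the law of $X^T$ is invariant under every permutation that maps each block to itself.
\end{definition}

The case $K=1$ covers i.i.d.\ sequences and fixed sequences presented in random order. An independent sequence with at most $K$ distinct marginals is $K$-exchangeable. The blocks need not be intervals, and the predictor is not told what they are.

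\begin{definition}[\cite{WHGS23}]
A family $\mathcal G$ of functions from finite sequences of features to $\{0,1\}$ is a \emph{stochastic global sequential cover} of $\cH$ for $X^T$, at confidence $\delta$, if the following holds with probability at least $1-\delta$. For every $h\in\cH$ there is a $G\in\mathcal G$ with $G(X^t)=h(X_t)$ for all $t\in[T]$.
\end{definition}

We use three published facts.
\begin{itemize}
\item[(F1)] \emph{Sauer's lemma} \cite{Sau72}: $|\cH(x^T)|\le\sum_{j\le d}\binom Tj\le\binom{T+d}{d}$.
\item[(F2)] \emph{Edge density} \cite{HLW94}: if $V\subseteq\{0,1\}^I$ has VC dimension at most $d$, then at most $d|V|$ unordered pairs of elements of $V$ differ in exactly one coordinate.
\item[(F3)] \emph{Aggregation} \cite{Vov90,CBL}: call a loss $\ell(p,y)$, $p\in[0,1]$, \emph{$\eta$-mixable} if for every distribution $\nu$ on $[0,1]$ there is a $\hat p$ with $e^{-\eta\ell(\hat p,y)}\ge\int e^{-\eta\ell(p,y)}d\nu(p)$ for all $y$. For such a loss, and for causal experts $(p^\omega_t)$ with prior $\mu$, there is a causal strategy $(\hat p_t)$ such that, on every sequence,
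\[
\sum_t\ell(\hat p_t,y_t)\le-\frac1\eta\log\int e^{-\eta\sum_t\ell(p^\omega_t,y_t)}d\mu(\omega).
\]
Log-loss is $1$-mixable, and square loss on $[0,1]$ is $2$-mixable.
\end{itemize}

\section{Masked Leakage and Its Predictor}\label{sec:masked}
In this section the data are deterministic. We define the potential and the predictor, and then state the two inequalities on which the rest of the paper depends.

\subsection{Definitions}
Fix a realizable sample $(x_i,y_i)_{i\in I}$. For $A\subseteq I$, the ball of patterns with zero distortion on $A$ is
\begin{equation}
B_I(A)=\{v\in\cH(x_I):v_i=y_i\text{ for all }i\in A\}.
\end{equation}
It is never empty. We write $\E_{A\subseteq I}$ for the average over all $2^{|I|}$ subsets of $I$.

\begin{definition}[Masked Leakage]
The \emph{masked leakage} of the sample is
\begin{equation}
\cL(I)=\E_{A\subseteq I}\log|B_I(A)|.
\end{equation}
The \emph{growth} due to $i\in I$ is
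\begin{equation}\label{eq:growth}
g(I,i)=\E_{A\subseteq I\setminus\{i\}}\log\frac{|B_I(A)|}{|B_{I\setminus\{i\}}(A)|}.
\end{equation}
\end{definition}

Here $\log|B_I(A)|$ is the maximal leakage from $h$ to the masked labels, for an observer who already knows the labels on $A$. The growth measures what the feature $x_i$ adds while its label stays masked. Neither quantity depends on the order of the sample.

\begin{definition}[Masked Predictor]\label{def:pred}
Given $x^t$ and realizable labels $y^{t-1}$, let
\begin{equation}\label{eq:pred}
q^\star_t(b|x^t,y^{t-1})=\E_{A\subseteq[t-1]}\frac{|\{v\in B_{[t]}(A):v_t=b\}|}{|B_{[t]}(A)|}.
\end{equation}
If $y^{t-1}$ is not realizable, let $q_t^\star$ be uniform.
\end{definition}

For $A\subseteq[t-1]$, the ball $B_{[t]}(A)$ does not involve $y_t$, so $q^\star$ is causal. It conditions the uniform target distribution on a random ball and reads off the last coordinate. It depends only on $\cH$, and not on $T$, $K$ or the law of the features.

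\begin{example}\label{ex:star}
Let $\cH$ consist of the zero function and the indicators of single points. Suppose that the features are distinct and that all labels so far are $0$. Then $B_{[t]}(A)$ has $t+1-|A|$ elements, of which exactly one has $v_t=1$. So $q^\star_t(1)$ is close to $2/t$.

No predictor can guarantee expected log-loss $O(1/t)$ in a given round. To see this, present $t$ points in random order, and let $r$ be the mean probability given to label $1$ in round $t$ after $t-1$ zeros. If $r\ge t^{-1/2}$, the zero function has expected log-loss at least $t^{-1/2}$ in that round. Otherwise, by Jensen's inequality, some indicator has expected log-loss at least $(\log t)/(2t)$.
\end{example}

\subsection{Properties}
The first lemma charges the log-loss to the growth.

\begin{lemma}[Amortization]\label{lem:amort}
For every $x^T$ and every $y^T\in\cH(x^T)$,
\begin{equation}\label{eq:amort}
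\log\frac1{q^\star(y^T|x^T)}\le2\sum_{t=1}^Tg([t],t)-2\cL([T]).
\end{equation}
\end{lemma}

Appendix~\ref{app:amort} contains the proof. The mask discloses $y_t$ with probability $1/2$, and when it does, the ball shrinks by exactly the factor that was predicted for $y_t$.

\begin{remark}
It matters that the logarithm is inside the expectation in the definition of $\cL$. The average of $|B_I(A)|$ itself can only fall by a factor of two in one round, so it could not pay for an unbounded loss.
\end{remark}

The second lemma shows that a typical feature contributes little growth, whatever the labels are.

\begin{lemma}[Leave-One-Out Bound]\label{lem:loo}
For every realizable sample indexed by $I$, we have $0\le g(I,i)\le\log2$ for each $i\in I$, and
\begin{equation}
\sum_{i\in I}g(I,i)\le4d\log2.
\end{equation}
\end{lemma}

Appendix~\ref{app:loo} contains the proof. Unlike the loss in Example~\ref{ex:star}, the growth is bounded in every round and has leave-one-out average $O(d/t)$.

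\section{Optimal Log-Loss and Sequential Covers}\label{sec:main}
For integers $T,d,K\ge1$, define
\begin{equation}
R=10Kd\log\Big(e+\frac{eT}{Kd}\Big).
\end{equation}
Combining the two lemmas gives our main result.

\begin{theorem}\label{thm:main}
For every class $\cH$ of VC dimension $d$ and every $K$-exchangeable $X^T$,
\begin{equation}\label{eq:main}
\E\,e^{L_{q^\star}(X^T)/2}\le\binom{T+d}{d}\binom{T+4Kd}{4Kd}\le e^{R/2}.
\end{equation}
In particular, $\E L_{q^\star}(X^T)\le R$, and for every $\delta\in(0,1)$,
\begin{equation}\label{eq:tail}
\Pr\big[L_{q^\star}(X^T)>R+2\log(1/\delta)\big]\le\delta.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Because $L_{q^\star}$ is a maximum over patterns, the target may be chosen after all features have been seen. Because $\ell_\alpha\le\ell_1$, the same predictor has cumulative $\alpha$-loss at most $L_{q^\star}$ for all $\alpha\in[1,\infty]$ at once.

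Arithmetic decoding turns the predictor into a cover.

\begin{theorem}[Polynomial Covers]\label{thm:cover}
For every class $\cH$ of VC dimension $d$ and all $T,K,\delta$, there is one family $\mathcal G$, with
\begin{equation}
|\mathcal G|\le\Big\lceil\delta^{-2}\Big(e+\frac{eT}{Kd}\Big)^{10Kd}\Big\rceil,
\end{equation}
that is a stochastic global sequential cover of $\cH$ at confidence $\delta$ for every $K$-exchangeable $X^T$.
\end{theorem}

The proof is in Appendix~\ref{app:cover}. For $K=1$ we obtain $\log|\mathcal G|=O(d\log T+\log(1/\delta))$ for every VC class and every i.i.d.\ source. This is the bound asked for in \cite{WHGS23}.

The next theorem shows that the dependence on $T$, $d$ and $K$ cannot be improved. Its proof uses standard threshold constructions and is included for completeness.

\begin{theorem}[Converse]\label{thm:converse}
Let $\cH$ consist of the functions $h_\tau(a,s)=\one(s>\tau_a)$ on $[d]\times[0,1]$, where $\tau\in[0,1]^d$. This class has VC dimension $d$.
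\begin{itemize}
\item[1.] Let the features be i.i.d.\ uniform. For every predictor and every $\alpha\in[1,\infty]$, some target has expected cumulative $\alpha$-loss at least $\frac d2\log(1+\frac T{2d})$. For square loss, the same holds with $\frac d3$ in place of $\frac d2$.
\item[2.] For the same features, every cover at confidence $\delta<1/3$ has at least $(1+\lfloor T/d\rfloor)^{d/4}$ elements.
\item[3.] If $T\ge Kd$, then for every predictor $q$ there is a $K$-exchangeable $X^T$ with
\[
\E L_q(X^T)\ge Kd\log\big(1+\lfloor T/(Kd)\rfloor\big).
\]
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:converse}. Together with Theorem~\ref{thm:main}, it gives the following.

\begin{corollary}
Let $T\ge d$ and $\alpha\in[1,\infty]$. For i.i.d.\ features with unknown distribution, the minimax expected cumulative $\alpha$-loss, in the worst case over classes of VC dimension $d$, is $\Theta(d\log(2T/d))$. The implied constants do not depend on $\alpha$.
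\end{corollary}

\section{Regret Bounds}\label{sec:regret}
We now drop realizability. A strategy outputs $\hat p_t\in[0,1]$ after seeing $(x^t,y^{t-1})$. Its regret against a class $\cF\subseteq[0,1]^{\cX}$ is
\begin{equation}
\mathrm{Reg}(x^T,y^T)=\sup_{f\in\cF}\sum_{t=1}^T\big[\ell(\hat p_t,y_t)-\ell(f(x_t),y_t)\big],
\end{equation}
where comparators with infinite loss are ignored. For log-loss, $y_t\in\{0,1\}$ and $\hat p_t$ is the probability given to label $1$. The \emph{pseudo-dimension} of $\cF$ is the VC dimension of the binary class
\begin{equation}\label{eq:subgraph}
h_f(x,u)=\one(u<f(x)),\qquad f\in\cF.
\end{equation}

\subsection{Adversarial Labels}
Following \cite{WHGS23}, we allow the labels to depend on the entire feature sequence, and measure the \emph{expected worst-case regret}
\[
\overline{\mathrm{Reg}}=\E\sup_{y^T}\mathrm{Reg}(X^T,y^T).
\]

\begin{theorem}\label{thm:adv}
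In each case below, one strategy achieves the stated bound for every $K$-exchangeable $X^T$.
\begin{itemize}
\item[1.] If $\cF=\cH$ and $\ell$ is $\eta$-mixable, then $\overline{\mathrm{Reg}}\le R/\eta$.
\item[2.] If $\cF=\{x\mapsto\theta_{h(x)}:h\in\cH,\ \theta_0,\theta_1\in[0,1]\}$ and $\ell$ is log-loss, then $\overline{\mathrm{Reg}}\le R+2\log(T+1)$.
\item[3.] If $\cF$ has pseudo-dimension $d$, and $\ell$ is $\eta$-mixable and $c$-Lipschitz in its first argument, then $\overline{\mathrm{Reg}}\le(c+1/\eta)R$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:adv}. Part~2 is the model of \cite{BK21}. Since its class contains $\cH$, Theorem~\ref{thm:converse} shows that the minimax regret for i.i.d.\ features is $\Theta(d\log(2T/d))$ when $T\ge d$, in the worst case over $\cH$. This holds for well-specified and for adversarial labels. Part~3 gives the same optimal order for square loss.

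\begin{remark}
In \cite{WGS23}, regret $O(Kd\log^3T)$ is proved for mixable losses when the features come from $K$ sources that may be selected adaptively. Theorem~\ref{thm:adv} removes the two excess logarithms when the order of the sources is fixed in advance. It makes no claim about adaptive selection.
\end{remark}

\subsection{Log-Loss for Real-Valued Classes}
Log-loss is not Lipschitz, so Part~3 of Theorem~\ref{thm:adv} does not apply to it. The same order can still be achieved when the labels are exchangeable together with the features.

\begin{theorem}\label{thm:real}
Let $\cF\subseteq[0,1]^{\cX}$ have pseudo-dimension $d$, and let $\ell$ be log-loss. There is a strategy such that
\begin{equation}
\E\,e^{\mathrm{Reg}(X^T,Y^T)/2}\le e^{R/2}
\end{equation}
whenever the sequence of pairs $(X_t,Y_t)_{t\le T}$ is $K$-exchangeable.
\end{theorem}

The proof is in Appendix~\ref{app:real}. As in Theorem~\ref{thm:main}, the regret is at most $R$ in expectation, and at most $R+2\log(1/\delta)$ with probability at least $1-\delta$. The model may be misspecified, and its probabilities need not be bounded away from $0$ and $1$.

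\section{Applications and Limits}\label{sec:examples}
We give two examples with $K=1$, and a third that marks the limit of the method.

\subsection{Example A: Halfspaces as Side Information}
Let $\cH$ be the homogeneous halfspaces in $\mathbb R^d$, and consider sources whose bias depends only on the side of a halfspace on which $x_t$ lies. For any i.i.d.\ features and any labels, Theorem~\ref{thm:adv} gives expected worst-case regret at most
\[
10d\log(e+eT/d)+2\log(T+1).
\]
No margin, density or symmetry assumption is needed.

\subsection{Example B: Unconstrained Logistic Models}
The functions $x\mapsto1/(1+e^{-\langle w,x\rangle})$, $w\in\mathbb R^d$, have pseudo-dimension $d$. By Theorem~\ref{thm:real}, any data set presented in random order can be predicted with expected regret at most $10d\log(e+eT/d)$ against the best $w$ in hindsight. The bound does not depend on the norms of $w$ or of the features.

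\subsection{Example C: Large Alphabets}
Let $\cX$ be the nodes of the infinite $m$-ary tree, with the root at depth $1$. For each infinite path from the root, define a hypothesis that labels each node on the path by the index in $[m]$ of the next step, and labels all other nodes by $0$. A pattern on $T$ features is determined by the deepest feature on the path and its label. Hence there are at most $mT+1$ patterns, and log-loss $\log(mT+1)$ suffices when the features are known in advance.

Now choose the path uniformly, and let each feature independently be the node at depth $j$ on that path with probability $2^{-j}$. If $X_t$ is deeper than all earlier features, its label is uniform on $[m]$ given $X_t$ and the past. For $t\ge2$, choose $j$ with $t\le2^{j-1}<2t$. The probability that $X_t$ is deeper than all earlier features is then at least
\[
2^{-j}\big(1-2^{1-j}\big)^{t-1}\ge\frac1{4t}\Big(1-\frac1t\Big)^{t-1}\ge\frac1{4et}.
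\]
So for every predictor there is a path, with its i.i.d.\ features, on which the expected log-loss is at least $(\log m)(\log T)/(4e)$. For $m=T$, the causal loss is $\Omega(\log^2T)$, while the noncausal loss is $O(\log T)$. This is why our real-valued results use random thresholds, rather than predicting finely quantized values.

\section{Conclusion}
For binary classes of VC dimension $d$ and exchangeable features, not knowing the future features or their distribution changes the worst-case log-loss by only a constant factor. The proof conditions a uniform target distribution on a randomly relaxed hard distortion constraint, and tracks the leakage that remains. This yields polynomial stochastic sequential covers and regret bounds of optimal order.

We have not optimized the constants, and the predictor is not computationally efficient in general. Two cases are left open: adaptively selected feature sources, and log-loss for general real-valued classes with adversarial labels.

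\appendices

\section{Proof of Lemma~\ref{lem:amort}}\label{app:amort}
Fix $t\in[T]$. For $A\subseteq[t-1]$, let
\[
r_t(A)=\frac{|B_{[t]}(A\cup\{t\})|}{|B_{[t]}(A)|}.
\]
This is positive because $y^t$ lies in both balls. By \eqref{eq:pred},
\[
q^\star_t(y_t|x^t,y^{t-1})=\E_{A\subseteq[t-1]}\,r_t(A).
\]
A uniform subset of $[t]$ equals $A$ or $A\cup\{t\}$, each with probability $1/2$, where $A$ is a uniform subset of $[t-1]$. Therefore
\begin{align}
\cL([t])&=\E_{A\subseteq[t-1]}\Big[\log|B_{[t]}(A)|+\tfrac12\log r_t(A)\Big]\nonumber\\
&=\cL([t-1])+g([t],t)+\tfrac12\E_{A\subseteq[t-1]}\log r_t(A)\label{eq:a1}\\
&\le\cL([t-1])+g([t],t)+\tfrac12\log q^\star_t(y_t|x^t,y^{t-1}),\label{eq:a2}
\end{align}
where \eqref{eq:a1} uses the definition \eqref{eq:growth}, and \eqref{eq:a2} is Jensen's inequality. The empty sample has one pattern, so $\cL(\emptyset)=0$. Summing over $t$ and rearranging gives \eqref{eq:amort}.\hfill$\square$

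\section{Proof of Lemma~\ref{lem:loo}}\label{app:loo}
For $A\subseteq I$ and $i\in I$, let $e_i(A)$ be the number of unordered pairs in $B_I(A)$ that differ only in coordinate $i$. Set $s_i(A)=e_i(A)/|B_I(A)|$. For fixed $i$ these pairs are disjoint, so $s_i(A)\le1/2$. If $i\in A$, then all elements of the ball agree at $i$, and $s_i(A)=0$.

If $i\notin A$, deleting coordinate $i$ maps $B_I(A)$ onto $B_{I\setminus\{i\}}(A)$ and merges exactly the $e_i(A)$ pairs. Hence
\[
\log\frac{|B_I(A)|}{|B_{I\setminus\{i\}}(A)|}=\log\frac1{1-s_i(A)}\in[0,\log2],
\]
which proves the first claim.

By convexity, $-\log(1-s)\le(2\log2)s$ on $[0,1/2]$. Thus
\[
g(I,i)\le2\log2\cdot\E_{A\subseteq I\setminus\{i\}}s_i(A)=4\log2\cdot\E_{A\subseteq I}s_i(A),
\]
where the equality holds because $s_i(A)=0$ for the half of the subsets that contain $i$. Each ball $B_I(A)$ is a subset of $\cH(x_I)$, so its VC dimension is at most $d$. By (F2), $\sum_is_i(A)\le d$ for every $A$. Summing over $i$ completes the proof.\hfill$\square$

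\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
Let $T_1,\dots,T_K\ge0$ be the block sizes. Let $\pi$ be a uniformly random permutation of $[T]$ that maps each block to itself, independent of $X^T$. Then $(X_{\pi(t)})_{t\le T}$ has the same law as $X^T$. It therefore suffices to prove \eqref{eq:main} for $(x_{\pi(t)})_{t\le T}$, where $x^T$ is an arbitrary fixed sequence.

\textbf{One pattern}: Fix $y^T\in\cH(x^T)$, and define balls and growth from the sample $(x_i,y_i)_{i\in[T]}$. Put
\[
I_t=\{\pi(1),\dots,\pi(t)\},\qquad g_t=g(I_t,\pi(t)).
\]
Let $Q_\pi(y^T)$ be the probability that $q^\star$ assigns to the permuted labels given the permuted features. Growth does not depend on the order of the sample, and $\cL\ge0$. So Lemma~\ref{lem:amort} gives
\begin{equation}\label{eq:c1}
Q_\pi(y^T)^{-1/2}\le\prod_{t=1}^Te^{g_t}.
\end{equation}

Let $\mathcal A_t$ be the $\sigma$-field generated by $\pi(t+1),\dots,\pi(T)$. It determines $I_t$, and it determines $g_s$ for every $s>t$. Let $n_t$ be the number of times $s\le t$ that lie in the same block as $t$. Given $\mathcal A_t$, the index $\pi(t)$ is uniform over the $n_t$ elements of $I_t$ in that block. By Lemma~\ref{lem:loo} and the nonnegativity of $g$,
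\[
\E[g_t\mid\mathcal A_t]\le\frac{4d\log2}{n_t}.
\]
By convexity, $e^g\le1+g/\log2$ on $[0,\log2]$. Hence
\[
\E[e^{g_t}\mid\mathcal A_t]\le1+\frac{4d}{n_t}.
\]
Conditioning on $\mathcal A_1,\mathcal A_2,\dots,\mathcal A_T$ in turn, we obtain
\begin{align}
\E\prod_{t=1}^Te^{g_t}&\le\prod_{k=1}^K\prod_{n=1}^{T_k}\Big(1+\frac{4d}n\Big)\nonumber\\
&=\prod_{k=1}^K\binom{T_k+4d}{4d}\le\binom{T+4Kd}{4Kd}.\label{eq:c2}
\end{align}
The last step holds because the product is one term of Vandermonde's identity.

\textbf{All patterns}: The patterns of the permuted features are exactly the permuted elements of $\cH(x^T)$. Therefore
\[
e^{L_{q^\star}((x_{\pi(t)})_{t\le T})/2}\le\sum_{y^T\in\cH(x^T)}Q_\pi(y^T)^{-1/2}.
\]
Taking expectations and applying \eqref{eq:c1}, \eqref{eq:c2} and (F1) proves the first inequality in \eqref{eq:main}.

For the second, we use $\log\binom{T+m}{m}\le m\log(e+eT/m)$. The right side is increasing in $m$, so it is at most $R/10$ for $m=d$. For $m=4Kd$ it is at most $4R/10$. The two bounds add up to $R/2$. The bound on $\E L_{q^\star}$ now follows from Jensen's inequality, and \eqref{eq:tail} from Markov's inequality.\hfill$\square$

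\section{Proof of Theorem~\ref{thm:cover}}\label{app:cover}
We use the nested intervals of arithmetic coding \cite{CT06}. Assign $[0,1)$ to the empty sequence. Given the interval of $(x^{t-1},y^{t-1})$ and a feature $x_t$, split that interval into two half-open parts in the proportions $q^\star_t(0|x^t,y^{t-1})$ and $q^\star_t(1|x^t,y^{t-1})$. Assign these parts to $y_t=0$ and $y_t=1$. For each $x^t$, the resulting intervals $J(y^t|x^t)$ partition $[0,1)$, and $J(y^t|x^t)$ has length $q^\star(y^t|x^t)$.

For $\xi\in[0,1)$, let $G_\xi(x^t)$ be the last symbol of the unique $y^t$ with $\xi\in J(y^t|x^t)$. Since the intervals are nested,
\begin{equation}\label{eq:decode}
\xi\in J(y^T|x^T)\ \Longrightarrow\ G_\xi(x^t)=y_t\text{ for all }t\in[T].
\end{equation}

Let $M=\lceil e^R/\delta^2\rceil$ and $\mathcal G=\{G_{j/M}:j=0,\dots,M-1\}$. By \eqref{eq:tail}, with probability at least $1-\delta$, every $y^T\in\cH(X^T)$ has an interval of length at least $1/M$. A half-open interval of that length contains a point $j/M$, so \eqref{eq:decode} gives the claim.\hfill$\square$

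\section{Proof of Theorem~\ref{thm:converse}}\label{app:converse}
\textbf{Part 1}: Draw $\tau$ uniformly from $[0,1]^d$, and let $X_t=(a,s)$. The number $N$ of earlier features with first coordinate $a$ is binomial with mean $(t-1)/d$. These features cut $[0,1]$ into $N+1$ gaps. The past labels identify the gap that contains $\tau_a$, and $\tau_a$ is conditionally uniform in it.

Given $N$, the point $s$ falls in the same gap with probability $2/(N+2)$. In that event, the posterior probability $p$ of label $1$ is uniform on $[0,1]$. The least possible expected $\ell_\infty$ is then $\E\min\{p,1-p\}=1/4$, and the least possible expected square loss is $\E\,p(1-p)=1/6$. By Jensen's inequality,
\[
\sum_{t=1}^T\E\frac2{N+2}\ge\sum_{t=1}^T\frac{2d}{t-1+2d}\ge2d\log\Big(1+\frac T{2d}\Big).
\]
Since $\ell_\alpha\ge\ell_\infty$, both bounds hold on average over $\tau$, and so each holds for some $\tau$.

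\textbf{Part 2}: Let $N_a$ be the number of features with first coordinate $a$. Almost surely, $|\cH(X^T)|=\prod_a(N_a+1)$. The median of a binomial variable is at least the floor of its mean, so $\Pr[N_a\ge\lfloor T/d\rfloor]\ge1/2$. The number of $a$ with $N_a\ge\lfloor T/d\rfloor$ is at most $d$ and has mean at least $d/2$. It therefore exceeds $d/4$ with probability at least $1/3$. Each member of a cover produces only one pattern on $X^T$, which proves the claim.

\textbf{Part 3}: Let $m=\lfloor T/(Kd)\rfloor$, and draw $\tau$ uniformly. For each $a\in[d]$, let $W_{a,1}=[0,1]$. Cut $W_{a,k}$ into $m+1$ equal cells, and let $W_{a,k+1}$ be the cell that contains $\tau_a$.

Block $k$ consists of the $dm$ features $(a,s)$, where $s$ ranges over the cut points of $W_{a,k}$. Add the remaining $T-Kdm$ rounds to the last block as copies of $(1,0)$, whose label is always $0$. Present the blocks one after another, each in uniformly random order. For every fixed $\tau$, this sequence is $K$-exchangeable.

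Given the earlier blocks, their labels, and the features of block $k$, each $\tau_a$ is independently uniform on $W_{a,k}$. The labels of block $k$ are then uniform over $(m+1)^d$ sequences. So every predictor has expected log-loss at least $d\log(m+1)$ on that block. Sum over $k$, and fix a $\tau$ for which the total is at least its average.\hfill$\square$

\section{Proof of Theorem~\ref{thm:adv}}\label{app:adv}
Each part applies (F3) to experts built from the functions $G_\xi$ of Appendix~\ref{app:cover}, with $\xi$ uniform on $[0,1)$.

\textbf{Part 1}: Expert $\xi$ predicts $G_\xi(x^t)$. By \eqref{eq:decode}, for each $h\in\cH$, the experts that agree with $h$ in every round have prior mass at least $e^{-L_{q^\star}(x^T)}$. Hence the regret is at most $L_{q^\star}(x^T)/\eta$ for all labels. Now apply Theorem~\ref{thm:main}.

\textbf{Part 2}: Expert $(\xi,\theta_0,\theta_1)$ predicts $\theta_{G_\xi(x^t)}$, where $\theta_0$ and $\theta_1$ are independent and uniform on $[0,1]$. For $0\le j\le n\le T$,
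\begin{align*}
\int_0^1\theta^j(1-\theta)^{n-j}d\theta&=\frac1{(n+1)\binom nj}\\
&\ge\frac{\max_\theta\theta^j(1-\theta)^{n-j}}{T+1}.
\end{align*}
Restrict the integral in (F3) to those $\xi$ that agree with $h$. Apply the last inequality once to the rounds with $h(x_t)=0$ and once to the rounds with $h(x_t)=1$. The regret is then at most $L_{q^\star}(x^T)+2\log(T+1)$, and Theorem~\ref{thm:main} applies.

\textbf{Part 3}: Let $q^\star$ and $G_\xi$ be those of the binary class \eqref{eq:subgraph}. An expert is a pair $(u^T,\xi)$, where $u^T$ is uniform on $[0,1)^T$ and independent of $\xi$. Write $z_s=(x_s,u_s)$ and $b_s=G_\xi(z^s)$. In round $t$, the expert predicts
\begin{equation}\label{eq:f1}
p_t=\int_0^1q^\star_t\big(1\,\big|\,(z^{t-1},(x_t,u)),\,b^{t-1}\big)\,du.
\end{equation}

Fix $x^T$, $y^T$ and $f\in\cF$. Let $b^f_s=h_f(z_s)$, let $p^f_t$ be the value of \eqref{eq:f1} when $b^{t-1}=(b^f_s)_{s<t}$, and let
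\[
\lambda_t=-\log q^\star_t\big(b^f_t\,\big|\,z^t,(b^f_s)_{s<t}\big).
\]
For fixed $u^T$, the set of $\xi$ that decode to $(b^f_s)_{s\le T}$ has measure $e^{-\sum_t\lambda_t}$. By (F3) and Jensen's inequality,
\begin{align}
\sum_t\ell(\hat p_t,y_t)&\le-\frac1\eta\log\E_u\,e^{-\sum_t\lambda_t-\eta\sum_t\ell(p^f_t,y_t)}\nonumber\\
&\le\E_u\sum_t\Big[\frac{\lambda_t}\eta+\ell(p^f_t,y_t)\Big].\label{eq:f2}
\end{align}
Since $f(x_t)=\int_0^1h_f(x_t,u)\,du$, we also have
\[
|p^f_t-f(x_t)|\le\E_{u_t}\big[1-e^{-\lambda_t}\big]\le\E_{u_t}\lambda_t.
\]
Insert this in \eqref{eq:f2}, and use the Lipschitz property and $\sum_t\lambda_t\le L_{q^\star}(z^T)$. This gives
\[
\sup_{y^T}\mathrm{Reg}(x^T,y^T)\le(c+1/\eta)\,\E_uL_{q^\star}(z^T).
\]
Attaching independent uniform variables to a $K$-exchangeable sequence leaves it $K$-exchangeable. Theorem~\ref{thm:main} therefore completes the proof.\hfill$\square$

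\section{Proof of Theorem~\ref{thm:real}}\label{app:real}
Let $q^\star$ be the masked predictor of the class \eqref{eq:subgraph}, and define
\[
Q(y^t|x^t)=\int_{[0,1)^t}q^\star\big(y^t\,\big|\,(x_s,u_s)_{s\le t}\big)\,du^t.
\]
Summing over $y_t$ gives $Q(y^{t-1}|x^{t-1})$, so $Q$ defines a causal strategy. Write
\[
P_f(y^T|x^T)=\prod_tf(x_t)^{y_t}\big(1-f(x_t)\big)^{1-y_t}.
\]
The regret of this strategy is $\log(\sup_fP_f/Q)$.

As in Appendix~\ref{app:main}, it suffices to fix a sequence $(x_i,y_i)_{i\le T}$ and apply a uniform block-preserving permutation $\pi$. Let $Q_\pi$ be the value of $Q$ on the permuted data. The likelihood $P_f$ does not depend on $\pi$.

Fix $f$ with $P_f>0$. Independently of $\pi$ and of each other, draw $U_i$ uniformly from the set $\{u\in[0,1):h_f(x_i,u)=y_i\}$. The product of these sets has volume $P_f$. Put $Z_t=(x_{\pi(t)},U_{\pi(t)})$. Then $Z^T$ is $K$-exchangeable, and the permuted labels are the pattern of $h_f$ on $Z^T$. Restricting the integral that defines $Q_\pi$ to the permuted product set gives
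\[
Q_\pi\ge P_f\,\E_U\,e^{-L_{q^\star}(Z^T)}.
\]
Since $r\mapsto r^{-1/2}$ is convex and decreasing,
\[
P_f^{1/2}\,\E_\pi Q_\pi^{-1/2}\le\E_{\pi,U}\,e^{L_{q^\star}(Z^T)/2}\le e^{R/2},
\]
where the last step is Theorem~\ref{thm:main}. The factor $\E_\pi Q_\pi^{-1/2}$ does not depend on $f$, so taking the supremum over $f$ proves the theorem.\hfill$\square$

\end{document}
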